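\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\DD}{\ensuremath{(\mathfrak{D})}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cconv}{\overline{\co}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\nnorm}[1]{\vert\kern-0.25ex\vert\kern-0.25ex\vert#1\vert\kern-0.25ex\vert\kern-0.25ex\vert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title[Property $(\mathfrak D)$ and massive sets of diametral points]{Property $(\mathfrak D)$, the Radon--Nikod\'ym property and massive sets of diametral points}
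\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Banach space has property \DD{} if $\norm{I-P}=2$ for every rank one projection $P$ of norm one. We prove that a separable Banach space containing $\ell_1$ can be renormed with property \DD{} if and only if it fails the Radon--Nikod\'ym property. In particular, \DD{} is compatible with the point of continuity property and with unconditional bases. We also give an explicit equivalent norm on $L_\infty[0,1]$ for which:
\begin{enumerate}
\item Property \DD{} holds and the diametral local diameter 2 property fails, which answers a question of Abrahamsen, Haller, Lima and Pirk;
\item The unit ball has non-empty relatively weakly open subsets of arbitrarily small diameter;
\item The Daugavet points are weakly dense and the super Daugavet points are norming.
\end{enumerate}
Finally, we show that every ccs $\Delta$-point is a ccw $\Delta$-point, hence a super $\Delta$-point. This answers two questions of Mart\'in, Perreau and Rueda Zoca.
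\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ has the \emph{Daugavet property} when $\norm{I+T}=1+\norm{T}$ for all rank one operators $T$ on $X$. This isometric condition has strong isomorphic consequences. Such a space contains $\ell_1$ and does not embed into a space with an unconditional basis \cite{kssw}, and all non-empty relatively weakly open subsets of its unit ball have diameter $2$ \cite{shv}. Much recent work asks what remains of these consequences when the equation, or its geometric counterpart, is imposed only in part.

One way to do so is to test the equation on projections. Ivakhno and Kadets \cite{ik} studied the spaces in which $\norm{I-P}\geq 2$ for every rank one projection $P$. This condition is now called the \emph{diametral local diameter 2 property} (DLD2P) \cite{blr18}. Its restriction to projections of norm one, which is exactly the Daugavet equation for $-P$, was isolated by Abrahamsen, Haller, Lima and Pirk \cite{ahlp}.

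\begin{definition}
A Banach space $X$ has \emph{property \DD} if $\norm{I-P}=2$ for every rank one projection $P$ on $X$ with $\norm{P}=1$.
\end{definition}

Whether \DD{} implies the DLD2P was left open in \cite{ahlp} and, as far as we know, has not been decided since. A second way to weaken the Daugavet property is to work at one point at a time. The following notions come from \cite{ahlp,mpr}.

\begin{definition}
Let $x\in S_X$, and call a set $W\subset B_X$ \emph{far from $x$} if $\sup_{y\in W}\norm{x-y}=2$. The point $x$ is
\begin{enumerate}
\item a \emph{Daugavet point} if every slice of $B_X$ is far from $x$;
\item a \emph{super Daugavet point} if every non-empty relatively weakly open subset of $B_X$ is far from $x$;
\item a \emph{ccs Daugavet point} if every convex combination of slices of $B_X$ is far from $x$.
\end{enumerate}
Testing only the sets which contain $x$ gives, respectively, \emph{$\Delta$-points}, \emph{super $\Delta$-points} and \emph{ccs $\Delta$-points}. The point $x$ is a \emph{ccw $\Delta$-point} if every convex combination of relatively weakly open subsets of $B_X$ which contains $x$ is far from $x$.
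\end{definition}

The DLD2P says that every $x\in S_X$ is a $\Delta$-point \cite{ik}. Property \DD{} also concerns every $x\in S_X$, but involves only the slices whose defining functional supports the ball at $x$ (Lemma~\ref{lem:D}).

Large sets of diametral points can coexist with small weakly open sets. A space with a $1$-unconditional basis and a weakly dense set of Daugavet points was built in \cite{almt}. Cobollo et al.\ \cite{taller} then asked how massive the sets of diametral points can be when the ball has non-empty relatively weakly open subsets of arbitrarily small diameter. They renormed $L_\infty[0,1]$ so that such subsets exist, the Daugavet points are weakly dense and the ccw $\Delta$-points are norming. Spaces with a weakly dense set of super $\Delta$-points have since been studied in \cite{gmr}. The theorems of \cite{almt,taller} concern particular spaces, and do not give a diametral condition at every point of the sphere.

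Our main result gives such a condition at every point, under a purely isomorphic hypothesis. Property \DD{} has two immediate obstructions: the space can neither have the Radon--Nikod\'ym property (RNP) nor be Asplund. For separable spaces containing $\ell_1$ there is no other.

\begin{thm}\label{thm:main}
Let $X$ be a separable Banach space containing an isomorphic copy of $\ell_1$. Then $X$ admits an equivalent norm with property \DD{} if and only if $X$ fails the RNP.
\end{thm}

For comparison, the classical renormings of an arbitrary space without the RNP produce slices of diameter or radius at least $1-\eps$; see the account in \cite{lr}. Theorem~\ref{thm:main} shows that \DD{} is isomorphically very far from the Daugavet property.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item A separable Banach space $X$ fails the RNP if and only if $X\oplus\ell_1$ can be renormed with property \DD.
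\item A space with an unconditional basis can be renormed with property \DD{} if and only if it contains both $c_0$ and $\ell_1$.
\item There is a Banach space with property \DD{} and the point of continuity property.
\end{enumerate}
\end{cor}

The space $c_0$ shows that the hypothesis on $\ell_1$ cannot simply be dropped. We do not know whether it can be weakened to $X$ not being Asplund.

On $L_\infty[0,1]$, a modification of the ball of \cite{taller} gives an explicit norm with further properties. It answers the question from \cite{ahlp} in the negative.

\begin{thm}\label{thm:Linfty}
There is an equivalent norm on $L_\infty[0,1]$ with the following properties:
\begin{enumerate}
\item It has property \DD{} and fails the DLD2P;
\item Its unit ball has non-empty relatively weakly open subsets of arbitrarily small diameter;
\item The Daugavet points are weakly dense in the unit ball;
\item The points which are both super Daugavet points and ccw $\Delta$-points form a norming set.
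\end{enumerate}
\end{thm}

Our last result settles two questions from \cite{mpr} which are recalled in the introduction of \cite{taller}.

\begin{thm}\label{thm:ccs}
In every Banach space, each ccs $\Delta$-point is a ccw $\Delta$-point, and in particular a super $\Delta$-point.
\end{thm}

Together, Theorems~\ref{thm:Linfty} and~\ref{thm:ccs} answer the question of \cite{taller} for both notions of size used there. Indeed, suppose that the ball has a non-empty relatively weakly open subset of diameter less than $2$. This subset contains no super $\Delta$-point, so none of the sets of super $\Delta$, ccs $\Delta$, ccw $\Delta$ or super Daugavet points is weakly dense. Moreover, there is no ccs Daugavet point at all \cite[Proposition~3.12]{mpr}. Theorem~\ref{thm:Linfty} attains everything that these restrictions allow.

\section{Notation and preliminary results}

All Banach spaces are real and non-zero. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$, and $\co$, $\cconv$ for the convex and closed convex hulls. A \emph{slice} of a set is a non-empty intersection of that set with an open half-space. A symmetric subset of $B_X$ is \emph{norming} if it meets every slice of $B_X$. The \emph{point of continuity property} (PCP) means that every non-empty bounded set has non-empty relatively weakly open subsets of arbitrarily small diameter. Partitions of a measure space are taken up to null sets, into sets of positive measure.

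We use the following facts from \cite{bourgin,du}. A space $X$ fails the RNP if and only if some operator $L_1[0,1]\to X$ is not representable, and if and only if the slices of some bounded closed convex subset of $X$ have diameters bounded away from $0$. Compact operators on $L_1$ are representable. By Choquet's lemma, the open slices containing an extreme point of a compact convex set form a base of neighbourhoods of that point.

\begin{lem}\label{lem:D}
A Banach space $X$ has property \DD{} if and only if, whenever $x\in S_X$ and $f\in S_{X^*}$ satisfy $f(x)=1$, there are $y_n\in B_X$ with $f(y_n)\to1$ and $\norm{x-y_n}\to2$. In that case $X$ fails the RNP and is not Asplund.
\end{lem}

\begin{proof}
The projections in question are the maps $y\mapsto f(y)x$ with $x,f$ as above. If $y_n\in B_X$ and $\norm{y_n-f(y_n)x}\to2$, then $|f(y_n)|\to1$, and a change of signs gives the required sequence. The converse is clear.

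The condition prevents $B_X$ from having a strongly exposed point, so $X$ fails the RNP. If $g_n\in S_{X^*}$ norms $x-y_n$, then $g_n(x)\to1$ and $\norm{f-g_n}\to2$. By \v{S}mulyan's criterion the norm is nowhere Fr\'echet differentiable.
\end{proof}

The proof of Theorem~\ref{thm:main} has two ingredients, one for each hypothesis. The first separates $\ell_1$ from the failure of the RNP. It provides new directions on which functionals can be prescribed freely, in the spirit of Godefroy's octahedral norms \cite{god}. For a continuous seminorm $\sigma$ on $X$ and $\psi\in X^*$, put
\[
\sigma^*(\psi):=\sup\{\psi(x)\colon\sigma(x)\leq1\}\in[0,\infty].
\]
If $\sigma^*(\psi)<\infty$, then $\psi$ vanishes wherever $\sigma$ does.

\begin{lem}\label{lem:ell1}
Let $X$ be a separable space which contains $\ell_1$ and fails the RNP. There are a closed subspace $R\subset X$ failing the RNP and a continuous seminorm $\sigma$ vanishing on $R$ with the following property. For every finite-dimensional subspace $E\subset X$, finite set $F\subset X^*$, $n\in\N$ and $\eps\in(0,1)$, there is an operator $J\colon\ell_2^n\to X$ such that:
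\begin{enumerate}
\item $\norm{J}\leq1$ and $f\circ J=0$ for all $f\in F$;
\item if $\sigma^*(\psi)<\infty$ and $\xi\in\ell_2^n$, there is $\psi'\in X^*$ with
\[
\psi'|_E=\psi|_E,\qquad \psi'\circ J=\langle\xi,\cdot\rangle,\qquad \sigma^*(\psi')\leq\max\Big\{\frac{\sigma^*(\psi)}{1-\eps},\norm{\xi}\Big\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega=\{-1,1\}^\N$. By Pe\l czy\'nski's theorem \cite{pel}, every separable space containing $\ell_1$ has $C(\Omega)$ as a quotient. Let $Q_0\colon X\to C(\Omega)$ be onto. We first replace $Q_0$ by a surjection whose kernel fails the RNP.

Take a non-representable $T_0\colon L_1[0,1]\to X$ and put $u_\omega:=T_0^*Q_0^*\delta_\omega$. The set $\{(\omega,u_\omega)\colon\omega\in\Omega\}$ is uncountable in the separable metric space $\Omega\times L_1[0,1]$, so it has a non-empty subset without isolated points. Using this subset, choose points $\omega_\alpha$ and clopen neighbourhoods $V_\alpha$ of them, indexed by finite $0$--$1$ sequences, such that $\omega_{\alpha0}=\omega_\alpha$, the sets $V_{\alpha0},V_{\alpha1}\subset V_\alpha$ are disjoint and of diameter at most $2^{-|\alpha|}$, and
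\[
\norm{u_{\omega_{\alpha1}}-u_{\omega_\alpha}}_1\leq8^{-|\alpha|}.
\]
The limits of the $\omega_\alpha$ along branches form a copy $\Omega'$ of $\Omega$. The map $Qx:=(Q_0x)|_{\Omega'}$ is onto $C(\Omega')$.

The function $v:=\sum_\alpha2^{|\alpha|}|u_{\omega_{\alpha1}}-u_{\omega_\alpha}|$ is integrable. Hence there is $M$ such that $T_0$ is not representable on $L_1(S)$, where $S=\{v\leq M\}$. Along a branch with limit $\omega$, the functions $u_{\omega_\alpha}$ converge weak$^*$ to $u_\omega$, so $|u_\omega-u_{\omega_\alpha}|\leq M2^{1-|\alpha|}$ a.e.\ on $S$. Thus $\{u_\omega\colon\omega\in\Omega'\}$ is totally bounded in $L_\infty(S)$. It follows that $QT_0$ is compact on $L_1(S)$, hence representable. Lifting its density by a Bartle--Graves selection gives a representable $T_1\colon L_1(S)\to X$ with $QT_1=QT_0$ on $L_1(S)$. Then $T_0-T_1$ is a non-representable operator into $R:=\ker Q$, so $R$ fails the RNP.

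Identify $\Omega'$ with $\Omega$. Choose $c>0$ and $w_i\in cB_X$ such that $Qw_i$ is the $i$-th coordinate function, and put $\sigma(x):=2c\norm{Qx}$. Given $E,F,n,\eps$, choose $i_0$ so that changing coordinates beyond $i_0$ changes the value of each $u\in Q(E)$ by at most $\eps\norm{u}$. Then
\[
\Big\Vert Q\Big(e+\sum_{i>i_0}a_iw_i\Big)\Big\Vert\geq(1-\eps)\norm{Qe}+\sum_{i>i_0}|a_i|\qquad(e\in E).
\]
For $\theta\in\{-1,1\}^n$, choose linear combinations $v_\theta$ of disjoint finite sets of the $w_i$, $i>i_0$, which are annihilated by $F$ and whose coefficients have $\ell_1$-norm one. Put
\[
Jz:=c^{-1}2^{-n}\sum_\theta\langle\theta,z\rangle v_\theta.
\]
By Khintchine's inequality, $\frac12\norm{z}\leq2^{-n}\sum_\theta|\langle\theta,z\rangle|\leq\norm{z}$. This gives (1), together with
\[
\sigma(e+Jz)\geq(1-\eps)\sigma(e)+\norm{z}.
\]
Now (2) follows from the Hahn--Banach theorem applied to $e+Jz\mapsto\psi(e)+\langle\xi,z\rangle$.
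\end{proof}

The second ingredient is an operator from an $L_1$-space whose adjoint almost produces positive peak functions. Its construction distinguishes whether or not the convex point of continuity property holds, a dichotomy which goes back to Bourgain \cite{bou}. If a closed subspace $R\subset X$ fails the RNP, there are a non-empty closed convex set $C\subset B_R$ and $\delta\in(0,1)$ for which one of the following holds:
\begin{enumerate}
\item[(I)] Every non-empty relatively weakly open subset of $C$ has diameter greater than $3\delta$.
\item[(II)] Every slice of $C$ has diameter greater than $3\delta$, but every non-empty closed convex subset of $C$ has non-empty relatively weakly open subsets of arbitrarily small diameter.
\end{enumerate}
Let $\widetilde C$ be the weak$^*$ closure of $C$ in $X^{**}$. Put $\mathcal A:=C$ in case (I), and let $\mathcal A$ be the set of extreme points of $\widetilde C$ in case (II).

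\begin{lem}\label{lem:split}
Let $a\in\mathcal A$, let $W\ni a$ be weak$^*$ open, let $E\subset X^{**}$ be finite-dimensional and let $\eps>0$. There are finitely many $a_i\in\mathcal A\cap W$ with $\dist(a_i,E)>\delta$, convex weak$^*$ open sets $W_i\ni a_i$, and numbers $\lambda_i>0$ with sum one, such that
\[
\Big\Vert a-\sum_i\lambda_ia_i\Big\Vert<\eps\ \text{ in case (I)},\qquad \diam\sum_i\lambda_i(W_i\cap\widetilde C)<\eps\ \text{ in case (II)}.
\]
\end{lem}

\begin{proof}
The set $O:=\{b\in X^{**}\colon\dist(b,E)>\delta\}$ is weak$^*$ open. We claim that $O\cap\mathcal A$ is weak$^*$ dense in $\mathcal A$. Otherwise a non-empty relatively open subset of $\mathcal A$ is covered by finitely many closed balls of radius $5\delta/4$. These balls are weak$^*$ closed, so one of them, say $D$, contains a non-empty relatively open subset of $\mathcal A$. This is impossible in case (I).

In case (II) we use the Asplund--Namioka argument. By Choquet's lemma, there is a weak$^*$ slice $\widetilde C\cap\{f>\beta\}$ whose intersection with $\mathcal A$ lies in $D$. By the Krein--Milman theorem,
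\[
\widetilde C=\co\big((\widetilde C\cap D)\cup(\widetilde C\cap\{f\leq\beta\})\big).
\]
Points at which $f$ is close to its supremum give small weight to the second set. So thin slices defined by $f$ have diameter less than $3\delta$. This contradiction proves the claim.

In case (I), the lemma now follows from Mazur's theorem, with $W_i=X^{**}$.

In case (II), the claim and Choquet's lemma give $f\in X^*$ and $\alpha>0$ such that
\[
S_\alpha:=\{b\in\widetilde C\colon f(b)>\sup\nolimits_Cf-\alpha\}\subset W\cap O.
\]
Applying (II) to the closure of $C\cap S_{\alpha/2}$, we find a non-empty relatively weakly open subset of $C\cap S_{\alpha/2}$ of diameter less than $\eps/2$. By weak$^*$ lower semicontinuity of the norm, there is a non-empty relatively weak$^*$ open set $V\subset S_{\alpha/2}$ of diameter less than $\eps/2$. It contains a convex combination $\sum_i\lambda_ia_i$ of points of $\mathcal A$. Choose convex weak$^*$ open sets $W_i\ni a_i$ with $\sum_i\lambda_i(W_i\cap\widetilde C)\subset V$. The indices with $a_i\in S_\alpha$ have total weight greater than $1/2$. Discarding the others and normalising the weights at most doubles the diameter.
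\end{proof}

For a finitely branching tree without terminal nodes, let $\Gamma$ be its set of infinite branches. We write $|t|$ for the level of a node $t$, $t|k$ for its ancestor of level $k$, and $[t]\subset\Gamma$ for the \emph{cylinder} of branches through $t$.

\begin{prop}\label{prop:peaks}
Let $X$ be separable and let $R\subset X$ be a closed subspace failing the RNP. There are such a tree, a probability $\mu$ on $\Gamma$ which is positive on cylinders, an operator $T\colon L_1(\mu)\to R$ with $\norm{T}\leq1$, numbers $L\geq1$ and $\eps_m\to0$, and functionals $h_v\in LB_{X^*}$ indexed by the nodes of positive even level, such that
\begin{gather}
\1_{[v]}-\eps_m\leq T^*h_v\leq\1_{[v|m]}+\eps_m\quad\text{a.e., whenever }|v|=2m,\label{eq:peak}\\
\lim_m\max_{|v|=2m}|h_v(x)|=0\quad\text{for every }x\in X.\label{eq:null}
\end{gather}
Moreover, $\Gamma$ contains infinitely many pairwise disjoint cylinders.
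\end{prop}

\begin{proof}
Let $(x_n)_{n\geq0}$ be dense in $X$. Start with a root $t_0$, a point $a_{t_0}\in\mathcal A$ and $W_{t_0}=X^{**}$. We treat the nodes $t_0,t_1,\dots$ one at a time, level by level, so that $n\geq|t_n|$.

To treat $t=t_n$, apply Lemma~\ref{lem:split} with $a=a_t$ and $\eps=2^{-n}$. Let $E$ be spanned by $x_0,\dots,x_n$ and all the points $a_u$ chosen so far. Let $W$ consist of the points $b\in\bigcap_{u\preceq t}W_u$ such that $|d_u(b-a_t)|<2^{-n}$ for all the functionals $d_u$ chosen so far. The lemma provides the children $s$ of $t$, together with $a_s$, $W_s$ and $\lambda_s$. Since $E$ is weak$^*$ closed, there are $d_s\in X^*$ with
\[
\norm{d_s}\leq L:=1/\delta,\qquad d_s|_E=0,\qquad d_s(a_s)=1.
\]

Let $s$ be a child of $t=t_n$. Write any $a_v$ as $a_{t_0}$ plus the increments along the path to $v$. The functional $d_s$ annihilates $a_{t_0}$ and the increments leaving $t_k$ for $k<n$. On an increment leaving $t_k$ with $k>n$, its modulus is less than $2^{-k}$. Hence
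\begin{equation}\label{eq:detect}
|d_s(a_v)-1|\leq2^{-|t|}\ \text{ if }v\succeq s,\qquad |d_s(a_v)|\leq2^{-|t|}\ \text{ if }v\not\succeq t.
\end{equation}

Define $\mu$ by $\mu[s]=\lambda_s\mu[t]$ for $s$ a child of $t$. Let $z_t\in\widetilde C$ be the weak$^*$ limit, along a fixed free ultrafilter in $k$, of
\[
\sum_{v\succeq t,\ |v|=k}\frac{\mu[v]}{\mu[t]}\,a_v.
\]
Then $z_t=\sum_s\lambda_sz_s$, the sum being over the children of $t$. We check that $z_t\in C$. In case (I), the $k$-th and $(k+1)$-th averages lie in $C$ and differ by at most $2^{-k}$ in norm. In case (II), $z_t$ is in the weak$^*$ closure of $\sum_s\lambda_s(W_s\cap\widetilde C)$. This set meets $C$ and has diameter at most $2^{-|t|}$, so $\dist(z_t,C)\leq2^{-|t|}$. As $z_t$ is an average of points $z_v$ of arbitrarily high level, again $z_t\in C$.

Thus $T\1_{[t]}:=\mu[t]z_t$ defines an operator into $R$ of norm at most one. By \eqref{eq:detect}, the function $T^*d_s$ is within $2^{-|t|}$ of $1$ on $[s]$ and within $2^{-|t|}$ of $0$ off $[t]$. It is bounded by $L$ everywhere. For $|v|=2m$, put
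\[
h_v:=\frac1m\sum_{k=m+1}^{2m}d_{v|k},\qquad\eps_m:=2^{-m}+\frac Lm.
\]
Consider a branch which follows $v$ exactly up to level $l\leq2m$. At this branch, $T^*d_{v|k}$ is within $2^{-m}$ of $1$ if $k\leq l$, and within $2^{-m}$ of $0$ if $k\geq l+2$. At most one term of the sum is left, which proves \eqref{eq:peak}. Also $h_v$ annihilates $x_0,\dots,x_m$, which proves \eqref{eq:null}.

Finally, if a cylinder $[t]$ consisted of a single branch $\gamma$, then \eqref{eq:peak} would give $h_{\gamma|2m}(z_t)\to1$, contrary to \eqref{eq:null}. So $\Gamma$ has no isolated points, and the last assertion follows.
\end{proof}

\section{Main results}

\subsection{Renorming spaces without the RNP}

We begin with Theorem~\ref{thm:main}. One implication is contained in Lemma~\ref{lem:D}. For the other, let $X$ be a separable space which contains $\ell_1$ and fails the RNP. Fix $R$ and $\sigma$ as in Lemma~\ref{lem:ell1}, and then $T$, $L$, $\eps_m$ and $h_v$ as in Proposition~\ref{prop:peaks}. Fix also pairwise disjoint cylinders $U_1,U_2,\dots$ and a dense sequence $(x_n)$ in $X$, and put $\eta_n:=2^{-n}$.

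For $S\subset\Gamma$ of positive measure and $n\in\N$, let
\[
K(S):=\Big\{Tu\colon u\geq0,\ \int u\,d\mu=1,\ u=0\text{ off }S\Big\},\qquad Z_n:=\{z\in\ell_2^n\colon z\geq0,\ \norm{z}\leq1\}.
\]
The set $K(S)\subset B_R$ is convex. If $S$ is partitioned into finitely many sets $S'$, then $K(S)$ is the convex hull of the sets $K(S')$.

The new ball will be generated by two kinds of convex sets:
\begin{itemize}
\item \emph{floors} $A_i=c_i+K(S_i)$, where $c_i\in X$ and $S_i\subset U_i$;
\item \emph{cells over $A_i$}, of the form $c_i+K(S)+J(Z_n)$, where $S\subset S_i$ and $J$ is given by Lemma~\ref{lem:ell1}.
\end{itemize}
A point $c_i+k+Jz$ of a cell is a \emph{top point} if $\norm{z}=1$. If a supporting slice meets a floor, we will find a distant point by moving into a cell. If it does not, the supported point is essentially a convex combination of top points and their opposites, and we will find a distant point by moving inside $K(S)$.

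The functionals which measure these distances will belong to the bounded set
\[
\mathcal G:=\{\phi+\psi\colon\norm{\phi}\leq2L,\ \sigma^*(\psi)<2L+5\}.
\]
Its closure is the polar of the symmetric convex body
\[
P:=\{x\in X\colon2L\norm{x}+(2L+5)\sigma(x)\leq1\},
\]
and every multiple of this polar by a number in $(0,1)$ lies in $\mathcal G$. We record one consequence of Lemma~\ref{lem:ell1}. If $g=\phi+\psi\in\mathcal G$ and the lemma is applied with $\eps$ small enough, then
\begin{equation}\label{eq:modify}
\text{for every }\xi\in2B_{\ell_2^n}\text{ there is }g'\in\mathcal G\text{ with }g'=g\text{ on }E+R\text{ and }g'\circ J=\langle\xi,\cdot\rangle.
\end{equation}
Indeed, keep $\phi$ and replace $\psi$ by a functional $\psi'$ with $\psi'\circ J=\langle\xi,\cdot\rangle-\phi\circ J$. The right-hand side has norm at most $2L+2$.

We construct floors, cells and an increasing set $F\subset\mathcal G$ by induction, starting with $F=\emptyset$. At each moment there are finitely many of each, and
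\begin{equation}\label{eq:inv}
\sup\{|f(y)|\colon y\text{ belongs to an existing floor or cell}\}<1\qquad(f\in F).
\end{equation}
Whenever Lemma~\ref{lem:ell1} is used during stage $n$, it is applied to the current set $F$. The space $E$ is chosen to contain $x_n$, the point $p_n$ below, all the $c_i$ already defined and the ranges of all earlier operators $J$. Thus $E+R$ contains every existing floor and cell. The successive values of $\eps$ are chosen so that the product of all the numbers $1-\eps$ is at least $1/2$. Stage $n\geq1$ has three steps.

\medskip
\textbf{Step 1: two new floors.} We are given a point $p_n$ which lies either in the interior of $P$ or in a set $\frac12(Y-Y)$, where $Y$ is the convex hull of an existing floor and some existing cells over it. By the usual bookkeeping, we arrange that $\{p_n\colon n\in\N\}$ contains a dense subset of $P$ and of each of the countably many sets $\frac12(Y-Y)$ which ever appear. In both cases $|f(p_n)|<1$ for $f\in F$.

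Apply Lemma~\ref{lem:ell1} in dimension one and put $w_n:=J(1)$. For $i=2n-1,2n$, choose $S_i\subset U_i$ of positive measure on which each $T^*f$, $f\in F$, has oscillation less than $1-|f(p_n)|$. Pick $k_i\in K(S_i)$ and define the floors $A_{2n-1}$ and $A_{2n}$ by
\[
c_{2n-1}:=p_n+w_n-k_{2n-1},\qquad c_{2n}:=p_n-w_n-k_{2n}.
\]
Since $F$ annihilates $w_n$, condition \eqref{eq:inv} persists. The point $p_n$ is the midpoint of a point of $A_{2n-1}$ and a point of $A_{2n}$.

\medskip
\textbf{Step 2: new cells.} Let $N_n$ be the norm whose unit ball is the closed absolutely convex hull of $P$ and the existing floors and cells. Take a functional of $N_n$-norm one which norms $x_n$, and multiply it by $1-\eta_n$. The resulting $g$ belongs to $\mathcal G$, satisfies the bound in \eqref{eq:inv}, and has $g(x_n)=(1-\eta_n)N_n(x_n)$. Add $g$ to $F$.

For each $i\leq2n$, partition $S_i$ into finitely many sets $S$ on which $T^*g$ has oscillation at most $\eta_n$. For each pair $(i,S)$ in turn, apply Lemma~\ref{lem:ell1} in dimension $n$, with $\eps$ small enough for \eqref{eq:modify}, and create the cell $c_i+K(S)+J(Z_n)$. Let $s\in(-1,1)$ be the infimum of $g$ on $c_i+K(S)$. Add to $F$ functionals $g_1,\dots,g_n\in\mathcal G$ which agree with $g$ on $E+R$ and satisfy
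\[
g_l(Jz)=-(1-\eta_n)(1+s)z_l.
\]
The earlier members of $F$ annihilate the range of $J$, and $g_l=g$ on the earlier floors and cells. On the new cell, $g_l$ lies between $-1+\eta_n(1+s)$ and the supremum of $g$ on $A_i$. Hence \eqref{eq:inv} persists. If $(e_l)$ is the unit vector basis of $\ell_2^n$, we also have
\begin{equation}\label{eq:flip}
g_l(x_n)=(1-\eta_n)N_n(x_n),\qquad g_l(a+Je_l)\leq-1+3\eta_n\quad(a\in c_i+K(S)).
\end{equation}

\medskip
\textbf{Step 3: peak functionals.} For $i\leq2n$, let $\Phi_i^n$ be the set of all $\psi\in X^*$ such that $\sigma^*(\psi)\leq4$, $|\psi|\leq1$ on all existing floors and cells, and $\psi=1$ on $A_i$ and on the existing cells over $A_i$.

Let $\Lambda$ be the compact set formed by the points $c_i$, $i\leq2n$, and by the sets $c_i+J(Z_r)$ attached to the existing cells. Every existing floor and cell lies in $\Lambda+R$. Since $\Phi_i^n$ is bounded and annihilates $R$, it has a finite subset $\Psi_i^n$ which approximates each of its members within $\eta_n$, uniformly on the existing floors and cells.

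By \eqref{eq:null}, there is $m=m_n\geq n$ such that $U_1,\dots,U_{2n}$ are cylinders of level at most $m$ and
\begin{equation}\label{eq:m}
\eps_m+\max_\Lambda|h_v|\leq\eta_n/2\qquad(|v|=2m).
\end{equation}
Add to $F$ all the functionals
\begin{equation}\label{eq:peakfunctional}
(1-\eta_n)(\psi-2h_v),\qquad i\leq2n,\quad\psi\in\Psi_i^n,\quad|v|=2m,\quad[v]\subset U_i.
\end{equation}
They belong to $\mathcal G$. By \eqref{eq:peak} and \eqref{eq:m}, we have $-\eta_n/2\leq h_v\leq1+\eta_n/2$ on $A_i$ and its existing cells, where $\psi=1$. As $[v|m]\subset U_i$, we have $|h_v|\leq\eta_n/2$ on the other existing floors and cells. So the functionals \eqref{eq:peakfunctional} have modulus at most $1-\eta_n^2$ on all these sets, and \eqref{eq:inv} persists. This ends stage $n$.

\medskip
Let $B$ be the closed absolutely convex hull of all floors and cells, and $B_0$ that of the floors alone. Let $Y_i$ be the convex hull of $A_i$ and all cells over it. By Step~1,
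\begin{equation}\label{eq:B0}
P\subset B_0\qquad\text{and}\qquad\tfrac12(Y_i-Y_i)\subset B_0\quad(i\in\N).
\end{equation}
Since $Y_i-c_i\subset2B_X$ and $P\subset B_X$, we have $\norm{p_n}\leq2$, hence $\norm{c_i}\leq4$ and $B\subset6B_X$. So $B$ is the unit ball of an equivalent norm $\nnorm{\cdot}$, and $\nnorm{\cdot}\leq N_n$ for every $n$. By \eqref{eq:inv}, every functional ever added to $F$ has dual norm at most one.

The next lemma shows that suitable combinations of top points are normed by the functionals of Step~3.

\begin{lem}\label{lem:top}
Let $y_1,\dots,y_r$ be top points of distinct cells and let $\theta_1,\dots,\theta_r\in\{-1,1\}$. Let $i_0$ be the least index of a floor under one of these cells, and assume that $\theta_j=1$ whenever the $j$-th cell lies over $A_{i_0}$. Then, for every large enough $n$, there is $\psi\in\Phi_{i_0}^n$ with $\psi(y_j)=\theta_j$ for all $j$.
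\end{lem}

\begin{proof}
Let $n$ be so large that all these cells exist at Step~3 of stage $n$. They are all created after $A_{i_0}$. Start with $\psi=0$ and follow the construction from the creation of $A_{i_0}$ up to that step. Each time an operator $J$ is chosen, use Lemma~\ref{lem:ell1}(2) to prescribe $\psi\circ J$ without changing $\psi$ on $E+R$, as follows.
\begin{itemize}
\item For the vector $w_q$ defining $A_{i_0}$, put $\psi(w_q)=\pm1$, with the sign which gives $\psi=1$ on $A_{i_0}$. Then $\psi=-1$ on the other floor created at that moment.
\item For each later vector $w_q$, put $\psi(w_q)=0$.
\item For the cell of $y_j=c_i+k+Jz$ with $i\neq i_0$, put $\psi\circ J=(\theta_j-\psi(c_i))\langle z,\cdot\rangle$.
\item For every other cell, put $\psi\circ J=0$.
\end{itemize}

We check by induction that $\sigma^*(\psi)\leq4$ and that $|\psi|\leq1$ on all existing floors and cells. All prescribed functionals have norm at most $2$, so the first bound follows from our choice of the numbers $\eps$. On a later floor, created at stage $q$, the functional $\psi$ has the constant value $\psi(p_q)$. This has modulus at most one: if $p_q\in P$, because $\psi\in\mathcal G$, and otherwise by the induction hypothesis. On a cell of the third kind, $\psi$ takes values between $\psi(c_i)$ and $\theta_j$, because $0\leq\langle z,z'\rangle\leq1$ for positive vectors $z,z'$ of the Euclidean unit ball. On any other cell over $A_i$, it has the constant value $\psi(c_i)$.

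Thus $\psi\in\Phi_{i_0}^n$. Since $\norm{z}=1$ at a top point, we also have $\psi(y_j)=\theta_j$ for all $j$.
\end{proof}

\begin{prop}
The space $(X,\nnorm{\cdot})$ has property \DD.
\end{prop}

\begin{proof}
Let $\nnorm{x}=\nnorm{f}=f(x)=1$ and let $\alpha\in(0,1)$ be small. By Lemma~\ref{lem:D}, it is enough to find $y\in B$ with $f(y)>1-\alpha$ and $\nnorm{x-y}>2-4\alpha$. We may replace $(x,f)$ by $(-x,-f)$ at any time.

\medskip
\textbf{Case 1:} $\sup_{B_0}f=1$. After a change of sign, there are $i$ and $a\in A_i$ with $f(a)>1-\alpha/2$. Choose a large $n$ with $\nnorm{x-x_n}<\alpha$. For one of the sets $S$ in the partition of $S_i$ made at stage $n$, there is $a'\in c_i+K(S)$ with $f(a')>1-\alpha/2$. Let $J$ and $g_l$ belong to the corresponding cell. As
\[
\Big\Vert\frac1n\sum_{l=1}^nJe_l\Big\Vert\leq n^{-1/2}
\]
and $n$ is large, some point $y:=a'+Je_l\in B$ satisfies $f(y)>1-\alpha$. By \eqref{eq:flip},
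\[
\nnorm{x-y}\geq g_l(x_n-y)-\alpha\geq(1-\eta_n)(1-\alpha)+1-3\eta_n-\alpha>2-4\alpha.
\]

\medskip
\textbf{Case 2:} $\sup_{B_0}f<1$. We may assume that $\sup_{B_0}f\leq1-\alpha$. Choose a finite convex combination
\[
x'=\sum_i(\lambda_iu_i-\lambda_i'u_i'),\qquad u_i,u_i'\in Y_i,
\]
with $\nnorm{x-x'}<\alpha^2$. We rewrite it in three ways. First, by \eqref{eq:B0}, the part $\min\{\lambda_i,\lambda_i'\}(u_i-u_i')$ is a point of $B_0$ taken with weight $2\min\{\lambda_i,\lambda_i'\}$. This leaves only one sign for each $i$. Second, a point of $Y_i$ is a convex combination of a point of $A_i$ and of points of distinct cells. Third, a point of a cell is a convex combination of a point of its floor and a top point of that cell.

Hence $x'$ is a convex combination of a point of $B_0$ and of points $\theta_jy_j$, where the $y_j$ are top points of distinct cells and the sign $\theta_j$ depends only on the floor. Since $f(x')>1-\alpha^2$, the terms at which $f\leq1-\alpha$ have total weight less than $\alpha$. They include the point of $B_0$. Discarding them and normalising, we get a convex combination $x''$ of points $\theta_jy_j$ with
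\[
f(\theta_jy_j)>1-\alpha\ \text{ for all }j,\qquad\nnorm{x-x''}<3\alpha.
\]
Let $i_0$ be the least index of a floor which is still involved. After a change of sign, the sign attached to $A_{i_0}$ is $1$. By Lemma~\ref{lem:top}, for every large $n$ there is $\psi\in\Psi_{i_0}^n$ with $\psi(x'')\geq1-\eta_n$.

Take one of the remaining points $y_j=c_{i_0}+k+Jz$ over $A_{i_0}$, with $k\in K(S)$. Partition $S$ by the cylinders of level $2m_n$. For one of them, say $[v]\subset U_{i_0}$, there is $k'\in K(S\cap[v])$ such that $y:=c_{i_0}+k'+Jz$ satisfies $f(y)>1-\alpha$. The point $y$ lies in the same cell as $y_j$, so $y\in B$ and $\psi(y)=1$. Also $h_v(y)\geq1-\eta_n/2$ by \eqref{eq:peak} and \eqref{eq:m}. Testing with the functional \eqref{eq:peakfunctional}, we obtain
\[
\nnorm{x''-y}\geq(1-\eta_n)\big(2-2\eta_n-2|h_v(x'')|\big).
\]
By \eqref{eq:null}, the right-hand side exceeds $2-\alpha$ for large $n$. Hence $\nnorm{x-y}>2-4\alpha$.
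\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (1), note that $X\oplus\ell_1$ has the RNP exactly when $X$ does. For (2), James' theorems \cite[Section~1.c]{lt} say that a space with an unconditional basis is a separable dual if it does not contain $c_0$, and has separable dual if it does not contain $\ell_1$. Both cases are excluded by Lemma~\ref{lem:D}. The converse follows from Theorem~\ref{thm:main}, as $c_0$ fails the RNP. For (3), the predual $JT_*$ of the James tree space has the PCP and fails the RNP \cite{br}. The PCP passes to finite direct sums, so it is enough to renorm $JT_*\oplus\ell_1$.
\end{proof}

\subsection{An explicit norm on $L_\infty[0,1]$}

We now prove Theorem~\ref{thm:Linfty}. The shape of the ball and the use of the summing tree of \cite{aor} come from \cite{blrjmaa,taller}, as do the arguments for small weakly open sets and for the density of the Daugavet points. We make two changes to the ball of \cite{taller}. The tree simplex is replaced by its solid hull in the positive cone, which produces super Daugavet points. It is also moved outside the usual ball, which is kept intact, and this produces property \DD.

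Let $(I_t)$ be a partition of $(1/2,1]$ indexed by the non-empty finite sequences of positive integers, and put $D_t:=\bigcup_{r\preceq t}I_r$. Write $B_\infty$ for the usual unit ball of $L_\infty[0,1]$, and define
\begin{gather*}
K:=\cconv\{u\in L_\infty[0,1]\colon0\leq u\leq\1_{D_t}\text{ for some }t\},\qquad s:=2\cdot\1_{[0,1/4]}-\1_{(1/2,1]},\\
A:=s+2K,\qquad B:=\cconv(A\cup-A\cup B_\infty).
\end{gather*}
From now on $\nnorm{\cdot}$ is the norm with unit ball $B$. Clearly
\begin{equation}\label{eq:compare}
\max\big\{\tfrac12\norm{x}_\infty,\norm{x\1_{(1/4,1]}}_\infty\big\}\leq\nnorm{x}\leq\norm{x}_\infty.
\end{equation}
The functional $f_0(x):=2\int_0^{1/4}x$ equals $1$ on $A$ and is at most $1/2$ on $-A\cup B_\infty$.

Put $G:=\co(A\cup B_\infty)$. Since $\frac12(A-A)\subset B_\infty$, we have $\co(A\cup-A\cup B_\infty)=G\cup-G$ (see \cite[Lemma~2.4]{blradv}). Approximation by points of this set shows that
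\begin{equation}\label{eq:face}
x\in B,\quad f(x)=\nnorm{f}=1,\quad\sup\nolimits_{B_\infty}f<1\quad\Longrightarrow\quad x\in A\cup-A.
\end{equation}
For a measurable set $Z$, let $y^Z$ be the function equal to $-1$ on $Z$ and to $y$ elsewhere. If $Z\subset(1/2,1]$, the map $y\mapsto y^Z$ preserves $A$, $B_\infty$ and $G$. Bounded disjointly supported sequences in $L_\infty[0,1]$ are weakly null, so $y^{Z_n}\to y$ weakly whenever the $Z_n$ are pairwise disjoint.

\begin{prop}
The set $B$ has non-empty relatively weakly open subsets of arbitrarily small diameter.
\end{prop}

\begin{proof}
Fix $n\geq2$ and put $\rho=n^{-2}$. Let $W$ consist of those $x\in B$ with $f_0(x)>1-\rho$ whose mean on each of $I_{(1)},\dots,I_{(n)}$ exceeds $-1+2/n-\rho$. This set contains $s+\frac2n\sum_{i=1}^n\1_{I_{(i)}}$.

Let $x\in W\cap(G\cup-G)$. Testing with $f_0$ shows that $x$ gives weight greater than $1-2\rho$ to $A$. So $\norm{x-(s+2u)}_\infty\leq8\rho$ for some $u\in K$. Let $\beta_i$ be the essential supremum of $u$ on $\bigcup_{t\succeq(i)}I_t$. The definition of $K$ gives $\sum_i\beta_i\leq1$, while $\beta_i>1/n-5\rho$ for $i\leq n$. Hence $\norm{u}_\infty\leq1/n+5n\rho$, and
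\[
\nnorm{x-s}\leq12/n+8/n^2.
\]
By density, this estimate holds on all of $W$.
\end{proof}

\begin{lem}\label{lem:bulk}
If $\nnorm{x}=1$, then every relatively weakly open subset $W$ of $B$ which meets $B_\infty$ is far from $x$.
\end{lem}

\begin{proof}
First, $\sup_{v\in B_\infty}\nnorm{x+v}=2$. If $x\notin A\cup-A$, this follows from \eqref{eq:face} applied to a functional norming $x$. If $x\in\pm A$, take the constant $v=\mp1$ and use \eqref{eq:compare}, since every point of $A$ has essential infimum $-1$ on $(1/2,1]$.

Fix $v\in B_\infty$, $b\in W\cap B_\infty$ and $\eta>0$. Take a countable partition of $[0,1]$ which refines the partition into $[0,1/4]$, $(1/4,1/2]$ and the $I_t$, and on whose members $x$ and $v$ have oscillation at most $\eta$. In each member $M$, choose pairwise disjoint sets $M_1,M_2,\dots$ of positive measure. Let $R_nu$ be the function whose value on each $M$ is the mean of $u$ on $M_n$. The operator $R_n$ is a positive contraction of $L_\infty[0,1]$ which fixes $s$ and every $\1_{D_t}$. Hence $R_n(B)\subset B$.

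Let $y_n\in B_\infty$ equal $-v$ on $\bigcup_MM_n$ and $b$ elsewhere. Then $y_n\to b$ weakly, so $y_n\in W$ for large $n$, and
\[
\nnorm{x-y_n}\geq\nnorm{R_n(x-y_n)}\geq\nnorm{x+v}-2\eta.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:Daug}
The Daugavet points are weakly dense in $B$, and $(L_\infty[0,1],\nnorm{\cdot})$ has property \DD.
\end{prop}

\begin{proof}
Suppose that $x\in B$ satisfies the following condition:
\begin{equation}\label{eq:star}
\text{for every }\eta>0,\quad\operatorname*{ess\,inf}_{I_t}x<-1+\eta\ \text{ for all but finitely many }t.
\end{equation}
Then $\nnorm{x}=1$, and we claim that $x$ is a Daugavet point. A slice of $B$ which meets $B_\infty$ is far from $x$ by Lemma~\ref{lem:bulk}. Any other slice contains a point $\pm(s+2u)$ with $0\leq u\leq\1_{D_t}$. For the minus sign, this point equals $1$ on all but finitely many sets $I_r$. For the plus sign, the slice also contains, for all large $n$, the point
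\begin{equation}\label{eq:child}
s+2u+2\cdot\1_{I_{t\smallfrown n}}\in A,
\end{equation}
which equals $1$ on $I_{t\smallfrown n}$. In both cases the slice is far from $x$ by \eqref{eq:compare}, and the claim follows.

Choose pairwise disjoint sets $Z_n\subset(1/2,1]$, each meeting every $I_t$ in positive measure. For $y\in G$, the points $y^{Z_n}$ satisfy \eqref{eq:star} and converge weakly to $y$. By symmetry, the Daugavet points are weakly dense in $B$.

Finally, let $\nnorm{x}=\nnorm{f}=f(x)=1$. If $\sup_{B_\infty}f=1$, all slices defined by $f$ are far from $x$ by Lemma~\ref{lem:bulk}. Otherwise $x$ or $-x$ belongs to $A$ by \eqref{eq:face}. Every point of $A$ satisfies \eqref{eq:star}, so $x$ is a Daugavet point. Lemma~\ref{lem:D} now gives property \DD.
\end{proof}

\begin{prop}
Every slice of $B$ contains a point which is both a super Daugavet point and a ccw $\Delta$-point.
\end{prop}

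\begin{proof}
By symmetry, we may assume that the slice meets $A$ or $B_\infty$. In the first case it contains a point $x$ of the form \eqref{eq:child}, and we put $D:=I_{t\smallfrown n}$. In the second case, disjointly supported perturbations give a point $x\in B_\infty$ of the slice which equals $1$ on a set $D\subset(1/4,1/2]$ of positive measure, and takes each of the values $\pm1$ on a subset of $(1/2,1]$ of positive measure. The latter property also holds in the first case.

Let $W\subset B$ be non-empty and relatively weakly open. If $W$ contains a point $y\in G$, choose pairwise disjoint sets $Z_n\subset\{x=1\}\cap(1/2,1]$ of positive measure. For large $n$, we have $y^{Z_n}\in W$ and $\nnorm{x-y^{Z_n}}=2$. If $W$ meets $-G$, argue with $-x$ and $-W$. So $x$ is a super Daugavet point.

Now let $x=\sum_i\lambda_ix_i$ be a convex combination with $\lambda_i>0$ and $x_i\in W_i$, where the $W_i$ are relatively weakly open in $B$. In the first case $f_0(x_i)=1$, so $x_i\in A$ by \eqref{eq:face}. In the second case $x_i=1$ on $D$. As the points of $\pm A$ vanish on $D$, this forces $x_i\in B_\infty$. In both cases, choose pairwise disjoint sets $Z_n\subset D$ of positive measure. For large $n$, we have $x_i^{Z_n}\in W_i$ for all $i$, and $\nnorm{x-\sum_i\lambda_ix_i^{Z_n}}=2$.
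\end{proof}

The following proposition completes the proof of Theorem~\ref{thm:Linfty}.

\begin{prop}
The space $(L_\infty[0,1],\nnorm{\cdot})$ fails the DLD2P.
\end{prop}

\begin{proof}
Put $b:=\1_{[0,1/2]}$ and $x:=\frac12(s+b)\in B$. The mean over $[0,1/2]$ is at most $1$ on $B$ and equals $1$ at $x$, so $\nnorm{x}=1$. Since $f_0(x)=3/4$, the slice $S:=\{y\in B\colon f_0(y)>5/8\}$ contains $x$.

A point $y\in S\cap(G\cup-G)$ gives weight greater than $1/4$ to $A$. Write $y=\frac14a+\frac34c$ with $a\in A$ and $c\in B$. Then
\[
x-y=\tfrac14(s-a+b)+\tfrac12x-\tfrac34c.
\]
The functions $s-a$ and $b$ have disjoint supports, so $\norm{s-a+b}_\infty\leq2$. Hence $\nnorm{x-y}\leq7/4$. By density this holds for all $y\in S$, and $x$ is not a $\Delta$-point.
\end{proof}

\subsection{Convex combinations of slices}

We finish with Theorem~\ref{thm:ccs}. The difficulty pointed out in \cite{mpr} is that Bourgain's lemma cannot be localised: a weak neighbourhood of a point need not contain a convex combination of slices through that point. We avoid it by choosing the distant points first and the convex coefficients afterwards.

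\begin{proof}[Proof of Theorem~\ref{thm:ccs}]
Let $x$ be a ccs $\Delta$-point of $X$ and let $\eps>0$. Let $x=\sum_{i=1}^n\lambda_ix_i$ be a convex combination with $\lambda_i>0$ and $x_i\in W_i$, where the $W_i$ are relatively weakly open in $B_X$. Choose a surjective operator $\Pi\colon X\to\ell_2^d$ with $\norm{\Pi}\leq1$, and $\rho>0$, such that
\[
\{y\in B_X\colon\norm{\Pi(y-x_i)}<\rho\}\subset W_i\qquad(i\leq n).
\]
Let $u_1,\dots,u_m$ be a $\rho/4$-net of the unit sphere of $\ell_2^d$, and consider the slices
\[
S_{ik}:=\{y\in B_X\colon\langle u_k,\Pi(y-x_i)\rangle>-\rho/4\}.
\]
Each $S_{ik}$ contains $x_i$, so $x\in\sum_{i,k}(\lambda_i/m)S_{ik}$. Hence there are $y_{ik}\in S_{ik}$ and $f\in S_{X^*}$ with
\[
\sum_{i,k}\frac{\lambda_i}{m}f(x-y_{ik})>2-\frac{\eps}{m}\min_i\lambda_i.
\]
Every $f(x-y_{ik})$ is at most $2$, so all of these numbers exceed $2-\eps$.

We claim that $C_i:=\co\{y_{i1},\dots,y_{im}\}$ meets $W_i$. Otherwise the compact convex set $\Pi(C_i-x_i)$ misses the open ball of radius $\rho$ about $0$. Then there is a unit vector $u$ with $\langle u,\Pi(y_{ik}-x_i)\rangle\leq-\rho$ for all $k$. If $\norm{u_k-u}\leq\rho/4$, this gives $\langle u_k,\Pi(y_{ik}-x_i)\rangle\leq-\rho/2$, contrary to $y_{ik}\in S_{ik}$.

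Pick $y_i\in C_i\cap W_i$. Then $y:=\sum_i\lambda_iy_i$ belongs to $\sum_i\lambda_iW_i$, and $\norm{x-y}\geq f(x-y)>2-\eps$. So $x$ is a ccw $\Delta$-point. The case $n=1$ shows that it is a super $\Delta$-point.
\end{proof}

\end{document}
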